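\documentclass[reqno,11pt,centertags]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{Pointwise Remez inequality via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a polynomial be at a given point of $[-1,1]$ if its modulus is at most $1$ on a subset of prescribed measure? We give a short proof of the asymptotic answer of Eichinger and Yuditskii to this question of Andrievskii, and improve their error term from $O(1)$ to $O(1/n)$. The proof rests on one observation: the Green function of a finite union of intervals is logarithmically convex under translations of the gaps.
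\end{abstract}

\section{Introduction}

The following local version of the Remez problem \cite{Rem} is due to V.~Andrievskii; see \cite{EY} for its history.

\begin{problem}
Denote by $\cP_n$ the polynomials of degree at most $n$ and by $|\cdot|$ the Lebesgue measure. Given $\delta\in(0,1)$ and $x_0\in[-1,1]$, determine
\[
L_{n,\delta}(x_0)=\sup\bigl\{|P(x_0)|:\ P\in\cP_n,\ \ |\{x\in[-1,1]:|P(x)|\le1\}|\ge 2-2\delta\bigr\}.
\]
\end{problem}

By symmetry we may take $x_0\in[-1,0]$. There are two natural candidates for the set on which $|P|\le1$, the Remez set and the Akhiezer sets
\[
E(\delta)=[-1+2\delta,1],\qquad E(\alpha,\delta)=[-1,1]\setminus(\alpha-\delta,\alpha+\delta),\quad|\alpha|<1-\delta .
\]
For a finite union $E$ of compact intervals, let $G_E$ be the Green function of $\overline\bbC\setminus E$ with pole at infinity, extended by zero to $E$. Write $G_\delta=G_{E(\delta)}$, $G_{\alpha,\delta}=G_{E(\alpha,\delta)}$ and
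\begin{equation}\label{eq:Phi}
\Phi_\delta(x)=\max\Bigl\{G_\delta(x),\ \sup_{\alpha\in(\delta-1,0]}G_{\alpha,\delta}(x)\Bigr\},\qquad x\in[-1,0].
\end{equation}
This is the upper envelope of \cite{EY}. For $x>-1$ the first entry is redundant, by \eqref{eq:limit} below. At $x=-1$ it supplies the value $G_\delta(-1)$, as in \cite[Corollary 4.3]{EY}. Note that $\Phi_\delta(x)>0$: use $G_\delta$ if $x\le\delta-1$, and $\alpha=x$ otherwise.

The main theorem of Eichinger and Yuditskii \cite[Theorem 1.5]{EY} states that $\frac1n\log 2L_{n,\delta}(x_0)\to\Phi_\delta(x_0)$, and that the difference $\log2L_{n,\delta}(x_0)-n\Phi_\delta(x_0)$ is $o(1)$ if the envelope is attained by $G_\delta$ and $O(1)$ if it is attained by some $G_{\alpha,\delta}$. All three assertions are contained in the next theorem.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ and $x_0\in[-1,0]$. For every $n$,
\begin{equation}\label{eq:upper}
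L_{n,\delta}(x_0)\le\cosh\bigl(n\Phi_\delta(x_0)\bigr).
\end{equation}
If $\Phi_\delta(x_0)=G_\delta(x_0)$, then equality holds for every $n$. Otherwise $\Phi_\delta(x_0)=G_{\alpha,\delta}(x_0)$ for some $\alpha\in(\delta-1,0]$. In both cases
\begin{equation}\label{eq:asymp}
\log 2L_{n,\delta}(x_0)=n\Phi_\delta(x_0)+O(1/n),
\end{equation}
with a constant depending on $\delta$ and $x_0$.
\end{theorem}

We deduce it in Section \ref{sec:asymp} from a statement about Green functions alone, which is proved in Section \ref{sec:red}.

\begin{theorem}\label{thm:green}
If $E\subset[-1,1]$ is a finite union of compact intervals and $|E|=2-2\delta$, then $G_E(x_0)\le\Phi_\delta(x_0)$ for all $x_0\in[-1,0]$.
\end{theorem}

The argument in \cite{EY} takes another route. It passes through \cite[Theorem 1.3]{EY}, according to which, in each fixed degree, $L_{n,\delta}(x_0)$ is attained by a polynomial bounded by $1$ on a Remez or an Akhiezer set. We neither use nor prove that statement. In fact, the Appendix shows that it can fail for $n=3$. The Appendix plays no role in the proofs of Theorems \ref{thm:main} and \ref{thm:green}. All references to \cite{EY} are to its arXiv version.

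\section{Preliminaries}

Tikhonov and Yuditskii \cite{TY} solved the Remez problem on the circle by representing extremal polynomials through conformal maps onto combs. In \cite{EY} such combs are deformed by Loewner-type variations, with several cases according to the behavior of the polynomial outside $[-1,1]$. Our proof has two steps instead:
\begin{itemize}
\item[(i)] with the lengths of the gaps fixed, $\log G_E(x_0)$ is a convex function of the lengths of the intervals;
\item[(ii)] after a dilation, the constraints on these lengths are linear, so only extreme points need to be examined.
\end{itemize}
The closest precedent for (i) known to us is the work of Benko, Dragnev and Totik \cite{BDT}. They proved convexity of the densities of harmonic measures on a fixed real set by iterated balayage. We borrow the idea that convexity is inherited from the explicit kernel for a single gap, and apply it to a set that moves.

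We use the following standard facts \cite{Ran}. If the intervals of $E$ are nondegenerate, then $G_E$ is continuous in $\bbC$ and
\[
G_E(z)=\int\log|z-s|\dd\mu_E(s)-\log\capa E=\log|z|+O(1),\qquad z\to\infty,
\]
where $\mu_E$ is the equilibrium measure. Isolated points of $E$ are discarded in the definition of $G_E$. The Green function decreases when $E$ grows, and is invariant under affine maps. For one interval,
\begin{equation}\label{eq:one}
\cosh G_{[l,r]}(x)=\frac{|2x-l-r|}{r-l},\qquad x\in\bbR\setminus(l,r).
\end{equation}
All components of $\bbR\setminus E$, including the two unbounded ones, are called \emph{gaps}.

\subsection{Poisson representation in a gap}

Let $I$ be a gap of $E$, and let $\partial I$ be the set of its one or two finite endpoints. For $x\in I$ we have
\begin{equation}\label{eq:poisson}
G_E(x)=\int_{\bbR\setminus I}k_I(x,y)\,G_E(y)\dd y,\qquad
k_I(x,y)=\frac1{\pi|x-y|}\prod_{e\in\partial I}\sqrt{\frac{|x-e|}{|y-e|}},
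\end{equation}
and $\int_{\bbR\setminus I}k_I(x,y)\dd y=1$. Indeed, the domain $(\bbC\setminus\bbR)\cup I$ is mapped onto the right half-plane by $\sqrt{(z-a)/(b-z)}$ if $I=(a,b)$, and by $\sqrt{z-a}$ or $\sqrt{b-z}$ if $I$ is a half-line. In this variable \eqref{eq:poisson} is Poisson's formula, with the two sides of each slit taken together. The formula applies because the only boundary singularities of $G_E$, at the images of $\infty$, are logarithmic.

\subsection{Transformation of the Green function as the gaps move}

\begin{lemma}\label{lem:convex}
Let $E_t$, $0\le t\le1$, be a union of $N$ disjoint compact intervals, some but not all of which may be points. Assume that the endpoints are affine functions of $t$ and that the bounded gaps have constant lengths, so that each gap moves by translation. For $x\in\bbR\setminus E_0$, let $x(t)$ be the position of $x$ when it is carried along with its gap. Then
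\[
G_{E_t}(x(t))\le G_{E_0}(x(0))^{1-t}\,G_{E_1}(x(1))^{t}.
\]
\end{lemma}

\begin{proof}
An interval that is a point for all $t$ can be discarded, since its two neighboring gaps move together. Hence we may assume that $E_t$ has no degenerate interval for $0<t<1$.

Put $D=\bbR\setminus E_0$ and $g_t(x)=G_{E_t}(x(t))$. For $x$ in a gap $I$ of $E_0$, formula \eqref{eq:poisson} becomes $g_t=K_tg_t$, where
\[
(K_tf)(x)=\int_{D\setminus I}k_t(x,y)f(y)\dd y,\qquad
k_t(x,y)=\frac1{\pi|x(t)-y(t)|}\prod_{e\in\partial I}\sqrt{\frac{|x-e|}{|y(t)-e(t)|}},
\]
and $e(t)$ moves with $I$. We have $K_t1<1$ at every point, because the set $E_t$, which has positive length, is omitted from the integral. The distances $|x(t)-y(t)|$ and $|y(t)-e(t)|$ are positive affine functions of $t$. By the inequality between the arithmetic and geometric means,
\[
k_t\le k_0^{1-t}k_1^{t}.
\]
Fix $t\in(0,1)$ and set $h=g_0^{1-t}g_1^t$. H\"older's inequality gives
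\[
K_th\le(K_0g_0)^{1-t}(K_1g_1)^t=h .
\]

Let $\lambda>1$ and $u=g_t-\lambda h$, so that $u\le K_tu$. The function $u$ is continuous on $D$. It satisfies $u\le g_t\to0$ at the finite endpoints of the gaps, and $u=(1-\lambda)\log|x|+O(1)\to-\infty$ at infinity. If $u$ were positive somewhere, it would therefore attain a maximum $M>0$ at some $x\in D$, and
\[
M=u(x)\le(K_tu)(x)\le M\,(K_t1)(x)<M .
\]
Thus $g_t\le\lambda h$. Now let $\lambda\to1$.
\end{proof}

\section{Reduction to Remez and Akhiezer sets}\label{sec:red}

\begin{proof}[Proof of Theorem \ref{thm:green}]
We may assume that $x_0\notin E$ and that the intervals of $E$ are disjoint and nondegenerate. Put $m=2-2\delta$.

\smallskip
\emph{Step 1: one interval on each side of $x_0$.} Suppose that two consecutive intervals of $E$ lie on the same side of $x_0$. Slide the gap between them, keeping its length and everything else fixed. In one extreme position the first interval has shrunk to a point, and in the other the second one has. By Lemma \ref{lem:convex}, in one of these two positions the Green function at $x_0$ is at least $G_E(x_0)$. Discarding the isolated point, we obtain a subset of $[-1,1]$ of measure $m$ with fewer intervals. Repeating this, we may assume that $E$ is either one interval or two intervals separated by $x_0$.

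\smallskip
\emph{Step 2: the outer endpoints.} In the second case, let $(a,b)\ni x_0$ be the bounded gap. For $s=(s_1,s_2)\in[0,\infty)^2\setminus\{0\}$ put
\[
F_s=[a-s_1,a]\cup[b,b+s_2],\qquad g(s)=G_{F_s}(x_0).
\]
The function $g$ is nonincreasing in each variable, and $\log g$ is convex by Lemma \ref{lem:convex}. Let $F_s^*$ be the image of $F_s$ under the dilation with center $x_0$ and ratio $m/(s_1+s_2)$. Then $|F_s^*|=m$ and $G_{F_s^*}(x_0)=g(s)$. Moreover, $F_s^*\subset[-1,1]$ if and only if
\begin{equation}\label{eq:linear}
m(x_0-a+s_1)\le(1+x_0)(s_1+s_2),\qquad m(b-x_0+s_2)\le(1-x_0)(s_1+s_2).
\end{equation}
These two inequalities, together with $s_1\ge0$ and $s_2\ge0$, define a closed convex polygon $S$, possibly unbounded, which does not contain $0$. Our set $E$ is $F_s$ for some $s\in S$.

As $S$ lies in the positive quadrant, each of its points is a convex combination of vertices plus a vector with nonnegative entries. Hence $G_E(x_0)\le g(v)$ for some vertex $v$. At $v$, two of the four inequalities are equalities. If $v_1=0$ or $v_2=0$, then $F_v^*$ is one interval, apart from an isolated point. Otherwise both relations \eqref{eq:linear} are equalities. This means that $F_v^*$ contains $-1$ and $1$, so $F_v^*=E(\alpha,\delta)$ with $|\alpha|<1-\delta$.

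\smallskip
\emph{Step 3: comparison with \eqref{eq:Phi}.} If $[l,r]\subset[-1,1]$ has length $m$ and omits $x_0$, then $|l+r|\le2\delta$. By \eqref{eq:one},
\[
1<\cosh G_{[l,r]}(x_0)\le\frac{\delta-x_0}{1-\delta},
\]
so $x_0<-1+2\delta$ and the right-hand side equals $\cosh G_\delta(x_0)$.

The sets $E(\alpha,\delta)$ with $\alpha\le0$ occur in \eqref{eq:Phi}. It remains to treat $\alpha>0$ with $\alpha-\delta<x_0\le0$. Consider
\[
w(z)=G_{\alpha,\delta}(z)-G_{\alpha,\delta}(-z)=G_{\alpha,\delta}(z)-G_{-\alpha,\delta}(z).
\]
Since $[-1,-\alpha-\delta]\subset[-1,\alpha-\delta]$, this function is bounded and harmonic in the left half-plane slit along $[-1,\alpha-\delta]$. It vanishes on the imaginary axis and is nonpositive on the slit. By the maximum principle, $G_{\alpha,\delta}(x_0)\le G_{-\alpha,\delta}(x_0)\le\Phi_\delta(x_0)$.
\end{proof}

\section{Asymptotics}\label{sec:asymp}

\subsection{Green functions and polynomials for two intervals}

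We need three classical facts about $E(\alpha,\delta)$; see \cite{Akh,SY,Wid}. Put $a=\alpha-\delta$ and $b=\alpha+\delta$.

\smallskip
\emph{Dependence of the Green function on $\alpha$.} For $a\le x\le b$,
\begin{equation}\label{eq:elliptic}
G_{\alpha,\delta}(x)=\int_x^b\frac{(\xi-c)\dd\xi}{\sqrt{(1-\xi^2)(\xi-a)(b-\xi)}},
\end{equation}
where $c=c(\alpha)$ is determined by $G_{\alpha,\delta}(a)=0$. The substitution $\xi=\alpha+\delta\cos\psi$ removes the singularities at $a$ and $b$. It shows that $G_{\alpha,\delta}(x)$ is continuous in $\alpha$, and smooth in $\alpha$ where $|x-\alpha|<\delta$. It also gives
\[
1+c=\int_0^\pi\sqrt{\frac{1+\xi}{1-\xi}}\dd\psi\bigg/\int_0^\pi\frac{\dd\psi}{\sqrt{1-\xi^2}} .
\]
As $\alpha\to\delta-1$, the numerator stays bounded and the denominator tends to infinity, so $c\to-1$. For $-1<x<2\delta-1$, the integral \eqref{eq:elliptic} then tends to $\int_x^{2\delta-1}((1-\xi)(2\delta-1-\xi))^{-1/2}\dd\xi=G_\delta(x)$. For $2\delta-1\le x\le1$ we have $G_{\alpha,\delta}(x)\le G_{[b,1]}(x)\to0$. Hence
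\begin{equation}\label{eq:limit}
\lim_{\alpha\to\delta-1}G_{\alpha,\delta}(x)=G_\delta(x),\qquad -1<x\le1 .
\end{equation}

\emph{Dependence of the equilibrium measure on $\alpha$.} Let $\omega(\alpha)=\mu_{E(\alpha,\delta)}([-1,a])$, which is the harmonic measure of $[-1,a]$ at infinity. Then
\begin{equation}\label{eq:omega}
\omega(\alpha)=\frac{J(\alpha)}{J(\alpha)+J(-\alpha)},\qquad
J(\alpha)=\int_1^\infty\frac{\dd\xi}{\sqrt{(\xi^2-1)((\xi-\alpha)^2-\delta^2)}} .
\end{equation}
Indeed, the Schwarz--Christoffel integral with this integrand maps the upper half-plane onto a rectangle. The intervals $[b,1]$ and $[-1,a]$ go to opposite sides, and $\infty$ goes to a point at distances $J(\alpha)$ and $J(-\alpha)$ from them. In the rectangle the harmonic measure is an affine function. Differentiation under the integral sign gives $J'>0$. Therefore $\omega$ is smooth and $\omega'>0$ for $|\alpha|<1-\delta$.

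\smallskip
\emph{Polynomials.} We include a proof of the third fact.

\begin{lemma}\label{lem:poly}
If $n\omega(\alpha)\in\bbZ$, then there is $P\in\cP_n$ with $|P|\le1$ on $E(\alpha,\delta)$ and $|P|=\cosh(nG_{\alpha,\delta})$ on $(a,b)$.
\end{lemma}

\begin{proof}
Let $E=E(\alpha,\delta)$. In the upper half-plane define
\[
P(z)=\cosh n\Bigl(\int\log(z-s)\dd\mu_E(s)-\log\capa E\Bigr)=\cosh\bigl(nG_E(z)+i\vartheta(z)\bigr).
\]
Then $\Im P=\sinh(nG_E)\sin\vartheta$. As $z\to x\in E$, the first factor tends to $0$. As $z\to x\in\bbR\setminus E$, we have $\vartheta\to\pi n\mu_E((x,\infty))\in\pi\bbZ$. By the reflection principle, $P$ extends to an entire function. It satisfies $|P|\le\cosh(nG_E)$ everywhere, with equality on $\bbR\setminus E$. In particular $P\in\cP_n$.
\end{proof}

\subsection{Totik--Widom bounds}

The upper estimate below uses Schiefermayr's form of the Bernstein--Walsh inequality \cite{Sch}, whose short proof we recall. For the lower estimate, an error $O(1)$ would follow from the bounds for residual polynomials in \cite{CSZ}. We instead move the endpoints by $O(1/n)$ so that Lemma \ref{lem:poly} applies, a device used by Totik \cite{Tot}. The error improves because the move starts at a critical point.

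\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Phi=\Phi_\delta(x_0)$. Let $P$ be admissible for $L_{n,\delta}(x_0)$, with $|P(x_0)|>1$. After multiplying by a unimodular constant and taking real parts of the coefficients, we may assume that $P$ is real. The set $\{x\in[-1,1]:|P(x)|\le1\}$ has finitely many components, so it contains a finite union $E$ of nondegenerate compact intervals with $|E|=2-2\delta$. The function $G_{[-1,1]}\circ P-nG_E$ is subharmonic and bounded above in $\bbC\setminus E$, and vanishes on $E$. Hence it is nonpositive. By \eqref{eq:one} and Theorem \ref{thm:green},
\[
|P(x_0)|=\cosh G_{[-1,1]}(P(x_0))\le\cosh\bigl(nG_E(x_0)\bigr)\le\cosh(n\Phi).
\]
This proves \eqref{eq:upper}.

Suppose that $\Phi=G_\delta(x_0)$. Let $T_n$ be the Chebyshev polynomial, $T_n(\cosh u)=\cosh nu$. The Remez polynomial $R_{n,\delta}(x)=T_n\bigl(\frac{\delta-x}{1-\delta}\bigr)$ is bounded by $1$ on $E(\delta)$, and $R_{n,\delta}(x_0)=\cosh(n\Phi)$ by \eqref{eq:one}. So \eqref{eq:upper} is an equality, and \eqref{eq:asymp} follows since $\Phi>0$.

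Suppose now that $\Phi>G_\delta(x_0)$. Then $x_0>-1$. By continuity and \eqref{eq:limit}, we have $\Phi=G_{\alpha_*,\delta}(x_0)$ for some $\alpha_*\in(\delta-1,0]$, and $|x_0-\alpha_*|<\delta$ since $\Phi>0$. By Theorem \ref{thm:green}, $\alpha_*$ maximizes $G_{\alpha,\delta}(x_0)$ over the whole open interval $|\alpha|<1-\delta$. Consequently
\[
G_{\alpha,\delta}(x_0)=\Phi+O\bigl((\alpha-\alpha_*)^2\bigr).
\]
Since $\omega'(\alpha_*)>0$, for all large $n$ there is $\alpha_n=\alpha_*+O(1/n)$ with $n\omega(\alpha_n)\in\bbZ$. Lemma \ref{lem:poly} gives
\[
L_{n,\delta}(x_0)\ge\cosh\bigl(nG_{\alpha_n,\delta}(x_0)\bigr)=\cosh\bigl(n\Phi+O(1/n)\bigr).
\]
Together with \eqref{eq:upper}, this is \eqref{eq:asymp}.
\end{proof}

\appendix

\section{An example in degree three}

The following example shows that Theorem \ref{thm:green} has no exact counterpart for polynomials of fixed degree.

\begin{proposition}
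For all $\delta>1/2$ sufficiently close to $1/2$, the value $L_{3,\delta}(0)$ is attained neither by $R_{3,\delta}$ nor by any polynomial in $\cP_3$ that is bounded by $1$ on a set $E(\alpha,\delta)$.
\end{proposition}

\begin{proof}
Put $y=66x+42$ and $Q(x)=2y^2(97-y)/264^2-1$. Since
\[
264^2-y^2(97-y)=(y+24)(y-33)(y-88),
\]
we have $|Q|\le1$ on $[-1,-\frac3{22}]\cup[\frac{23}{33},\frac56]$, a set of measure $1$. Therefore
\begin{equation}\label{eq:cubic}
L_{3,\delta}(0)\ge Q(0)=\tfrac{157}{88}>\tfrac{16}9,\qquad\delta\ge\tfrac12 .
\end{equation}
This excludes $R_{3,\delta}$, because $R_{3,\delta}(0)\to1$ as $\delta\to1/2$.

Let $\delta>1/2$. Suppose that $A\in\cP_3$ is bounded by $1$ on $E(\alpha,\delta)=[-1,a]\cup[b,1]$ and is extremal. We may take $A$ real with $A(0)=L_{3,\delta}(0)$. No extremal polynomial is bounded by $1$ on a subset of $[-1,1]$ of measure greater than $2-2\delta$, for it could then be multiplied by $1+\varepsilon$. Hence $A(a)=A(b)=1$.

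We also have $|A(\pm1)|=1$. For if, say, $|A(-1)|<1$, then for $\lambda<1$ close to $1$ the extremal polynomial $A(x/\lambda)$ is bounded by $1$ on $[-1,\lambda a]\cup[\lambda b,\lambda]$. This set has measure $1+\lambda(1-2\delta)>2-2\delta$, which is impossible.

Assume that such polynomials exist for a sequence $\delta\downarrow1/2$. Each is bounded by $1$ on a subinterval of $[-1,1]$ of length at least $1-\delta$, so a subsequence converges. The limit $A$ satisfies, for some $b\in(0,1)$,
\[
|A|\le1\ \text{on }[-1,b-1]\cup[b,1],\qquad A(b-1)=A(b)=|A(\pm1)|=1,
\]
and $A(0)>16/9$ by \eqref{eq:cubic}. By reflection we may assume $b\ge1/2$. With $\varepsilon_\pm=(1-A(\pm1))/2\in\{0,1\}$, interpolation gives
\begin{gather*}
A(x)=1-(x-b+1)(x-b)\Bigl(\frac{\varepsilon_+(1+x)}{(2-b)(1-b)}+\frac{\varepsilon_-(1-x)}{b(1+b)}\Bigr),\\
A(0)=1+\varepsilon_+\frac b{2-b}+\varepsilon_-\frac{1-b}{1+b}.
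\end{gather*}
If $\varepsilon_+=0$, then $A(0)\le4/3$, a contradiction. If $\varepsilon_+=1$ and $\varepsilon_-=0$, then $A(0)>16/9$ forces $b>7/8$, and
\[
A(-\tfrac58)=1-\frac{3(b-\frac38)(b+\frac58)}{8(2-b)(1-b)}<-1 .
\]
If $\varepsilon_+=\varepsilon_-=1$, then $A(0)>16/9$ forces $b>4/5$. In this case $A(-1)=-1$ and
\[
A'(-1)=1+\frac2b+\frac2{1+b}-\frac{b(1+b)}{(2-b)(1-b)}<0 .
\]
In the last two cases $A$ takes a value below $-1$ on $[-1,b-1]$, again a contradiction.
\end{proof}

\end{document}
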